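\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Increasing the chromatic number of a random graph\\ by a lower order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many new edges does it take to raise the chromatic number of $G=G_{n,1/2}$ by one, or by any given amount $t$? Alon and Sudakov found the order of magnitude when $t$ is a constant fraction of $\chi(G)$, and asked what happens for smaller $t$. We answer this for almost all $n$. Let $\mu$ be the expected number of independent sets of the typical maximum size. Up to a factor $n^{o(1)}$, and outside two narrow transition windows, the answer is $t$ while $t$ is below $\mu$, then $t\mu$ until $t$ reaches an explicit multiple of $n/\log^3 n$, and $n^2$ from there on. In particular, polylogarithmically many edges suffice to increase the chromatic number.
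\end{abstract}

\section{Introduction}

Let $G=G_{n,1/2}$ be a uniformly random graph on the vertex set $[n]$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Bollob\'as \cite{Bol} proved that a.a.s.\ $\chi(G)=(1+o(1))n/(2\log_2n)$, and Heckel \cite{H1} located $\chi(G)$ to within $o(n/\log^2n)$. The finer behavior is delicate. Shamir and Spencer \cite{SS} showed that the fluctuations of $\chi(G)$ have order at most $\sqrt n$. Heckel \cite{H2} and Heckel and Riordan \cite{HR} proved that they can be polynomially large, reaching $n^{1/2-o(1)}$ for some $n$. Heckel and Panagiotou \cite{HP} obtained very precise results for colorings that do not use the largest independent sets.

This paper concerns the sensitivity of $\chi(G)$ to changes made by an adversary who sees the graph. This is a question of \emph{resilience} in the sense of Sudakov and Vu \cite{SV}. For $1\le t\le n-\chi(G)$ put
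$$m(t)=\min\{|E|:\ \chi(G\cup E)\ge \chi(G)+t\}.$$
Alon and Sudakov \cite{AS} proved that a.a.s.\ $m(\eps\chi(G))=\Theta(n^2/\log^2n)$ for every fixed $\eps>0$. The corresponding problem for deleting edges was solved by Kang and McDiarmid \cite{KM}. Alon and Sudakov closed their paper by asking for the cost of an increase of lower order, and they noted that this seems hard because of its connection with concentration. Indeed, their method compares $\chi(G)$ and $\chi(G\cup E)$ with the same deterministic quantity, so it cannot detect an increase smaller than the fluctuations of $\chi(G)$. For $t\le n^{1-\eps}$ we know of no earlier bounds other than the obvious $t\le m(t)\le 2tn$.

We show that $m(t)$ has three regimes. Let $a=a(n)$ be the largest integer for which
$$\mu=\binom na2^{-\binom a2}\ge1 .$$
Then $1\le\mu\le n^{1+o(1)}$. In both theorems below, $n$ tends to infinity along a sequence on which $\mu=n^{\theta+o(1)}$ for a fixed $\theta\in(0,1)$. On such a sequence $a$ is a.a.s.\ the independence number of $G$.

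\begin{theorem}\label{main1}
There are $c,C>0$, depending only on $\theta$, such that a.a.s.
$$m(t)\le C\,(t\log n+\log^3n)\qquad\text{for all } 1\le t\le c\mu/\log n .$$
For every fixed $\eps>0$, a.a.s.\ $m(t)=\Theta(t\log n)$ for all $n^\eps\le t\le c\mu/\log n$.
\end{theorem}

\begin{theorem}\label{main2}
There are $\tau,C>0$, depending only on $\theta$, such that, with $t^*=\tau n/\log^3n$, the following hold a.a.s.\ for every fixed $\eps>0$.
\begin{itemize}
\item[(i)] For all $\mu\log^9n\le t\le(1-\eps)t^*$ we have $\ n^{-\eps}\,t\mu\le m(t)\le C\,t\mu\log^2n$.
\item[(ii)] For all $t\ge(1+\eps)t^*$ we have $\ m(t)\ge n^2/\log^{11}n$.
\end{itemize}
\end{theorem}

The constant $\tau$ is given in (\ref{tau}). Thus the cost jumps twice by a power of $n$. Near $t=\mu$ it goes from $n^{\theta+o(1)}$ to $n^{2\theta+o(1)}$, and at $t=(1+o(1))t^*$ it goes from $n^{1+\theta+o(1)}$ to $n^{2-o(1)}$.

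The assumption on $\mu$ excludes few integers. While $a$ stays constant, $\log\mu/\log n$ grows at rate $\Theta(1/n)$, and it runs from $o(1)$ to $1+o(1)$ as $n$ is multiplied by $\sqrt2+o(1)$. So the integers for which it lies outside $[\eps,1-\eps]$ have upper density $O(\eps)$. Passing to subsequences and letting $\eps\to0$ slowly gives, for example, the following.

\begin{corollary}
Along a set of integers $n$ of density one, a.a.s.\ the chromatic number of $G_{n,1/2}$ can be increased by adding $\log^4n$ edges.
\end{corollary}

The adversary's strategy is to destroy independent $a$-sets until they run out, and then to destroy independent $(a-1)$-sets. The idea that these two sizes govern the fine behavior of $\chi(G)$ comes from \cite{H2,HR,HP}. To show that the strategy works, and that nothing is much better, we compare $\chi(G)$ and $\chi(G\cup E)$ with a \emph{random} first moment threshold, in which the large color classes are taken from $G$ itself. We produce colorings near this threshold by planting one and resampling it. This device is taken from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}, which builds on the planting trick of Achlioptas and Coja-Oghlan \cite{AC}. We iterate it to get a stationary Markov chain on graphs. The chain yields many almost proper colorings of $G$, and no small set of edges can damage them all.

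In Section 2 we count colorings and define the threshold. In Section 3 we show that colorings near the threshold exist and are well distributed. The theorems are proved in Section 4, and Section 5 lists some open problems. Logarithms are natural unless a base is shown, inessential roundings are ignored, and constants may depend on $\theta$. We use the inequalities of Chernoff, Azuma and Harris (see \cite{ASp}) and the local limit theorem for lattice variables \cite{Pet}.

\section{The number of colorings of a random graph}

We identify graphs with their edge sets and write $(n)_s=n(n-1)\cdots(n-s+1)$. Let $\mu_i=\binom n{a-i}2^{-\binom{a-i}2}$. Taking the $a$-th root of $\mu$ shows that $2^a=\Theta(n^2/a^2)$. Hence $a\sim2\log_2n$, $\mu_1=\Theta(\mu n/a)$, and $\mu_i=n^{i+\theta+o(1)}$ for fixed $i$.

A \emph{packing} $P$ is a family of disjoint nonempty vertex sets of size at most $a$, called \emph{classes}. It is a \emph{$k$-partition} if it has $k$ classes and covers $[n]$. Let $[P]$ be the set of pairs lying inside classes, and put $\|P\|=|[P]|$ and $\langle P,P'\rangle=|[P]\cap[P']|$. We call $P$ \emph{proper} if $G\cap[P]=\emptyset$, and write $\one_P$ for the indicator of this event. A class $C$ has \emph{deficiency} $i(C)=a-|C|$. The \emph{profile} of a partition is the distribution of the deficiency of a uniformly chosen class.

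A class is \emph{big} if its size is at least $a-2$, and \emph{small} otherwise. For a partition $A$, we always write $M$ for the packing of its big classes, $B$ for the packing of its small classes, and $U$ for the set of vertices not covered by $M$. Primes and indices are inherited.

If $f\ge0$ is an increasing function of the graph and $X\subseteq Y$ are sets of pairs, then
\begin{equation}\label{mono}
\E\big[f(G)\one\{G\cap Y=\emptyset\}\big]\le2^{-|Y\setminus X|}\,\E\big[f(G)\one\{G\cap X=\emptyset\}\big].
\end{equation}
This allows first moment computations in which we divide by a decreasing function of $G$. In such quotients $0/0=0$.

\subsection{Overlaps}

An \emph{overlap} of two packings is an intersection of a class of one with a class of the other that has at least two vertices. Put
$$\psi(y)=(1-y)\log(1-y)+y,\qquad \omega_s=\Big(\frac{2n}a\Big)^2\binom as^2\frac{s!\,2^{\binom s2}}{n^s}.$$

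\begin{lemma}\label{overlap}
(a) We have $\omega_2=O(a^2)$, and $\omega_{a-i}=n^{2-\theta-i+o(1)}$ for fixed $i$. For every fixed $\Gamma$ and every sufficiently large fixed $i_0$, $\ \sum_{s=3}^{a-i_0}\Gamma^s\omega_s=o(1)$.

(b) Let $P,P'$ be packings with at most $2\beta n/a$ and $2\beta'n/a$ classes, and apply a uniformly random permutation of $[n]$ to $P'$. Let $\mathcal E$ be the event that there are exactly $r_s$ overlaps of size $s$ for each $s$, and put $v=\sum sr_s$. Then
$$\E\big[2^{\langle P,P'\rangle}\one_{\mathcal E}\big]\le e^{n\psi(v/n)}\prod_{s\ge2}\frac{(\beta\beta'\omega_s)^{r_s}}{r_s!}.$$
\end{lemma}

\begin{proof}
(a) The bound on $\omega_2$ is immediate, $\omega_a\sim(2n/a)^2/\mu$, and $\omega_{s+1}/\omega_s=(a-s)^22^s/((s+1)n)$. This ratio is at most $n^{-0.1}$ for $s\le0.4a$, at least $n^{0.1}$ for $s\ge0.6a$, and $n^{1+o(1)}$ for $s=a-O(1)$. For $0.4a\le s\le0.6a$ we have $\omega_s\le n^2(a^22^{s/2}/n)^s\le n^{2-0.3s}$. The claims follow.

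(b) At most $N_s=(2\beta n/a)\binom as$ sets of size $s$ lie in classes of $P$. Define $N_s'$ likewise. There are at most $\prod N_s^{r_s}/r_s!$ choices for the family of overlaps. The probability that every member of a given family lies in a class of $P'$ is at most $\prod(N'_ss!)^{r_s}/(n)_v$. Finally, $n^v/(n)_v\le e^{n\psi(v/n)}$.
\end{proof}

Apply the lemma to packings with one class. The expected number of pairs of distinct independent $(a-1)$-sets with at least two common vertices is $O(\mu^2a^2)$. The expected number of intersecting pairs of distinct independent $a$-sets is $o(\mu)$; those with one common vertex contribute $O(\mu^2a^2/n)$. By the inequalities of Markov and Chebyshev, a.a.s.\ $G$ has no independent $(a+1)$-set, at most $2\mu_1$ independent $(a-1)$-sets, and at most $2\mu$ independent $a$-sets. Moreover, at least $\mu/2$ of the latter are \emph{isolated}, meaning that they meet no other independent $a$-set.

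\subsection{The optimal profile}

The use of profiles and of their initial segments follows \cite{HP}. Put
$$u_i=\tfrac{\log2}2\,(i+\theta-1),\qquad d=1-\theta+\tfrac2{\log2},\qquad J(y)=-\sum_{i\ge0}y_i\log\big(y_i2^{\binom i2}\big).$$
The function $\psi(y)/y$ increases from $0$ to $1$ on $(0,1]$. Let $x^*$ be the point where it equals $u_1$.

We work in two settings at once. In the \emph{full setting} all packings are allowed and $\bar x=x^*$. In the \emph{restricted setting} classes of sizes $a$ and $a-1$ are forbidden and $\bar x=0$. Statements in Sections 2 and 3 apply to both unless we say otherwise.

For $\kappa,z>0$ let $\tilde x_i=\kappa z^i2^{-\binom i2}$, and set
$$x_0=0,\qquad x_1=\min(\bar x,\tilde x_1),\qquad x_i=\tilde x_i\quad(i\ge2).$$
By continuity we can choose $\kappa,z$ so that $x$ is a probability distribution with mean $d$. Then $\sum x_iu_i=1$. If $y$ is a distribution with mean $d$, $y_0=0$ and $y_1\le\bar x$, then
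$$J(y)=-\sum y_i\log(y_i/x_i)-\log\kappa-d\log z+y_1\log(\tilde x_1/x_1),$$
where the last term is absent in the restricted setting. So $x$ is the unique maximizer of $J$ under these constraints. Write $J_1$ and $J_2$ for $J(x)$ in the full and the restricted setting. Since $x_1>0$ in the full setting, $J_1>J_2$. The constant in Theorem \ref{main2} is
\begin{equation}\label{tau}
\tau=\tfrac14(J_1-J_2)\log^22 .
\end{equation}

Put $\sigma=1-x_1-x_2$. We say that we are in the \emph{saturated case} if the setting is full and $x_1=x^*$. This happens for small $\theta$, when the supply of disjoint independent $(a-1)$-sets limits their use.

\begin{lemma}\label{profile}
(a) In the saturated case $\theta<0.31$, $\sigma>0.71$ and $\tilde x_1<0.08$.

(b) Let $y_1,y_2,\ldots\ge0$ satisfy $\sum_{i\le j}y_i\le\sum_{i\le j}x_i$ for all $j$. Then
$$\phi(y):=\sum y_iu_i-\psi\Big(\sum y_i\Big)>0,$$
unless $y=0$, or $y=x$, or we are in the saturated case and $y=(x_1,0,0,\ldots)$.
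\end{lemma}

\begin{proof}
Let $\rho=x_3/x_2$. Then $\tilde x_1=x_2/(2\rho)$ and $x_{2+j}=x_2\rho^j2^{-\binom j2}$. Thus $jx_{2+j}\le\rho x_{1+j}$ for $j\ge1$. Summing gives $\rho\ge d-2>1.885-\theta>0.885$.

(a) We have $\tilde x_1/x_2<0.565$ and $1+\rho+\rho^2/2>2.276$, so $x_1<1/5$. If $x_1=x^*$, then $u_1<5\psi(1/5)=1+4\log0.8$, which gives $\theta<0.31$. Now $\rho>1.575$, so $\tilde x_1/x_2<0.32$ and $\sigma/x_2>\rho+\rho^2/2+\rho^3/8>3.3$. Hence $\sigma>3.3/4.62>0.71$ and $\tilde x_1<0.32/4.3<0.08$.

(b) For a given value of $\sum y_i$, the unique minimizer of $\phi$ is an initial segment of $x$. Along these segments $\phi$ is strictly concave between consecutive points $x^{(j)}=(x_1,\ldots,x_j,0,\ldots)$. It therefore suffices to examine these points. Let
$$s_j=\sum_{i>j}x_i,\qquad \bar u_j=\frac1{s_j}\sum_{i>j}x_iu_i,\qquad \lambda_j=\frac{x_j}{s_{j-1}},\qquad \gamma_j=1-\log s_j-\bar u_j .$$
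Then $\phi(x^{(j)})=s_j\gamma_j$, and for $j$ in the support of $x$,
$$\gamma_j-\gamma_{j-1}=\lambda_j\Big[\frac{-\log(1-\lambda_j)}{\lambda_j}-(\bar u_j-u_j)\Big].$$
The ratios $x_{i+1}/x_i$ strictly decrease. So $\lambda_j$ strictly increases, $\bar u_j-u_j$ decreases, and the bracket strictly increases.

Let $j_0$ be the first index in the support, so that $\gamma_{j_0-1}=0$. If $\gamma_{j_0}\ge0$, it follows that $\gamma_j>0$ for all $j>j_0$. In the full setting $\gamma_1\ge0$ because $x_1\le x^*$, with equality only in the saturated case. In the restricted setting $x_2<1/2$, so $\psi(x_2)/x_2<1-\log2<u_2$ and $\gamma_2>0$.
\end{proof}

\subsection{A random first moment threshold}

Let $c_i=2^{-\binom{a-i}2}/(a-i)!$. Then $c_i=c_0(a2^{a-1})^ig_i$, where $g_i=2^{-\binom i2}(a)_i/a^i$. The sum of $2^{-\|P\|}/k'!$ over the ordered partitions $P$ of an $n'$-set with deficiencies $i_1,\ldots,i_{k'}$ equals
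\begin{equation}\label{count}
K(n',k')\prod_jg_{i_j},\qquad\text{where}\quad K(n',k')=\frac{n'!}{k'!}\,c_0^{k'}(a2^{a-1})^{ak'-n'} .
\end{equation}
Write $K_k=K(n,k)$. Then $K_{k+1}/K_k=2^{a^2/2+O(a)}$. Since $c_0=\mu/(n)_a$, for bounded $a-n/k$ we have
$$n^{-1}\log K_k=-1+\tfrac{\log2}2\,(a-n/k+\theta-1)+o(1).$$
Let $\bar k$ be the least $k$ with $K_k\ge1$. From now on $k$ lies in the \emph{window} $|k-\bar k|\le n/a^{5/2}$, and all estimates are uniform in $k$. In the window, $k\sim n/a$, $a-n/k=d+o(1)$ and $K_k=e^{o(n)}$.

Fix a small constant $\eps_0>0$. A packing $M$ of big classes is \emph{admissible} if it has at most $2\mu$ classes of size $a$ and, for $i=1,2$, its number of classes of size $a-i$ is within $\eps_0\bar k$ of $x_i\bar k$. It is \emph{central} if this holds with $\eps_0/2$ in place of $\eps_0$. Let $F_k(M)$ be the sum of $2^{-\|B\|}$ over all ways $B$ to complete $M$ to a $k$-partition with small classes. Define
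$$\Phi_k(G)=\sum_{M\text{ admissible}}F_k(M)\one_M .$$
This is a decreasing function of $G$. If we give a partition $A$ the \emph{weight} $2^{-\|B\|}\one_M$, then $\Phi_k(G)$ is the total weight of the $k$-partitions whose big part is admissible.

For admissible $M$ put $n'=|U|$ and $k'=k-|M|$. As $\eps_0$ is small, $a-n'/k'$ lies in a fixed compact subset of $(3,\infty)$. Define $p_i=\kappa'z'^{\,i}g_i$ for $0\le i<a$, with $\kappa',z'$ chosen so that $(p_i)_{i\ge3}$ is a probability distribution with mean $a-n'/k'$. Then $\kappa',z'=\Theta(1)$. If $M$ has $(x_i+o(1))k$ classes of size $a-i$ for $i=1,2$, then $p_i\to\tilde x_i/\sigma$ for each fixed $i$.

\begin{lemma}\label{complete}
The following hold uniformly for admissible $M$.
\begin{itemize}
\item[(a)] $F_{k+1}(M)/F_k(M)=2^{a^2/2+O(a)}$.
\item[(b)] If $S\subseteq U$ is big, then $F_k(M\cup\{S\})/F_k(M)=\Theta\big(k\,2^{\binom{|S|}2}/\binom{n'}{|S|}\big)$.
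\item[(c)] For some constant $C_0$, all but an $o(1)$ fraction of $F_k(M)$ comes from partitions $A=M\cup B$ with $\sum_{C\in A}\exp(i(C)^{3/2})\le C_0k$.
\item[(d)] Let $\mathcal X$ be a family of disjoint nonempty subsets of $U$ with $v$ vertices in total. Consider the partitions $D$ of $U$ into $k'$ classes in which every member of $\mathcal X$ lies in a class, called its host, and every big class is a host. Then
$$\sum_D2^{-\|D\|}\le O(\sqrt n)\,\frac{F_k(M)}{(n')_v}\prod_{X\in\mathcal X}p\,k'(a)_{|X|},$$
where $p=1+p_0+p_1+p_2$. If classes of size $a$ are excluded from $D$, we may take $p=1+p_1+p_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be independent with distribution $(p_i)_{i\ge3}$. By (\ref{count}), the sum of $2^{-\|B\|}$ over the partitions of an $n''$-set into $k''$ small classes is
$$K(n'',k'')\,\kappa'^{\,-k''}z'^{\,n''-ak''}\,\Pr[\xi_1+\dots+\xi_{k''}=ak''-n''].$$
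In the cases needed for (a) and (b), $ak''-n''$ is within $O(a)$ of the mean of the sum. The probability is then $\Theta(k^{-1/2})$ by the local limit theorem. This is uniform, because $p_3,p_4$ are bounded below and the third moments are bounded. Comparing the values of $K$ gives (a) and (b).

For (c), the variable $\exp(\xi_1^{3/2})$ has bounded mean and variance. So for independent deficiencies the condition fails with probability $O(1/k)$. Conditioning on their sum multiplies this by $O(\sqrt k)$.

For (d), order the classes of $D$. A deficiency vector contributes $O(\sqrt n)F_k(M)\prod_jp_{i_j}$ in total. There are at most $k'$ choices for the index of the host of each $X$. Given the indices and the deficiencies, the proportion of ordered partitions in which every $X$ lies in its designated class is at most $\prod(a)_{|X|}/(n')_v$. Now sum over the deficiencies, ignoring the constraint on their total. Each host contributes at most $p$, and every other class contributes $1$.
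\end{proof}

\begin{lemma}\label{macro}
For every $\eps>0$ there is $c>0$ such that a.a.s.\ the following hold for all $k$ in the window.
\begin{itemize}
\item[(a)] $\Phi_k(G)=K_ke^{(J(x)+o(1))k}$, and there are at most $K_ke^{(J(x)+o(1))k}$ proper $k$-partitions.
\item[(b)] Among the $k$-partitions whose profile has $\ell^1$-distance more than $\eps$ from $x$, both the total weight and the number of proper ones are at most $K_ke^{(J(x)-c)k}$.
\item[(c)] At most $K_ke^{(J_2+\eps)k}$ proper $k$-partitions have fewer than $ck$ classes of size $a-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The expected number of proper packings of $yk$ sets of size $a-1$ is $\exp(n(u_1y-\psi(y))+o(n))$. So a.a.s.\ only profiles with $y_0=o(1)$ and $y_1\le\bar x+o(1)$ have positive weight. There are $e^{o(k)}$ profiles. For a given profile $y$, both the expected weight and the expected number of proper partitions equal $\sum_A2^{-\|A\|}$, which is at most $K_ke^{kJ(y)}$ by (\ref{count}). The sets $\{J\ge-C\}$ are compact in $\ell^1$ and have bounded second moments, so the mean is continuous on them. All the upper bounds now follow from Markov's inequality and the description of the maximizers of $J$.

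For the lower bound we combine the second moment method with concentration, as in Frieze \cite{F}. Fix a small $\zeta>0$. Let $N$ count the proper packings consisting of $(1-\zeta)x_1\bar k$ sets of size $a-1$ and $x_2\bar k$ sets of size $a-2$. All packings of this shape have the same value $F$ of $F_k$. By (\ref{count}) and Stirling's formula, $F\,\E N\ge K_ke^{(J(x)-\zeta')k}$, where $\zeta'\to0$ as $\zeta\to0$.

For two packings of this shape, let $y_1n$ be the number of vertices in overlaps of size $a-1$, and $y_2n$ the number in other overlaps. Then $(y_1,y_2)$ lies in the polygon
$$y_1,y_2\ge0,\qquad y_1\le(1-\zeta/2)x_1,\qquad y_1+y_2\le x_1+x_2+o(1).$$
By Lemma \ref{profile}(b), the concave function $\phi$ is positive at the nonzero vertices. Hence $\phi\ge b(y_1+y_2)$ on the polygon for some constant $b>0$. Lemma \ref{overlap} gives
$$\frac{\E N^2}{(\E N)^2}\le\exp\Big(\omega_{a-1}e^{(u_1-b)(a-1)}+\sum_{s=2}^{a-2}\omega_se^{(u_2-b)s}\Big)\le\exp(n^{1-b'})$$
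for some $b'>0$, because $\omega_{a-i}e^{u_ia}=n^{1+o(1)}$. So $N\ge\E N/2$ with probability at least $\frac14\exp(-n^{1-b'})$.

By Azuma's inequality for vertex exposure, a.a.s.\ $G$ agrees, outside some set of $s=n^{1-b'/3}$ vertices, with a graph for which $N\ge\E N/2$. From each packing counted in that graph, delete the classes meeting this set. The result is admissible and proper in $G$. It arises at most $n^{O(as)}$ times, and by Lemma \ref{complete}(b) its value of $F_k$ is at least $n^{-O(s)}F$. Thus $\Phi_k(G)\ge e^{-o(k)}F\,\E N$, and we let $\zeta\to0$.
\end{proof}

Let $\eps_n\to0$ slowly. Call a partition \emph{typical} if it has at most $2\mu$ classes of size $a$ and its profile is within $\eps_n$ of $x$. Call it \emph{tame} if it also satisfies the inequality in Lemma \ref{complete}(c). The big part of a typical partition is central. By Lemma \ref{macro}, a.a.s.\ for all $k$,
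\begin{equation}\label{atyp}
\begin{array}{c}\text{the total weight of the atypical $k$-partitions, and the number}\\ \text{of proper ones among them, are at most $e^{-k/a}\Phi_k(G)$.}\end{array}
\end{equation}

Let $k^*=k^*(G)$ be the least $k$ in the window with $\Phi_k(G)\ge1$. By Lemmas \ref{complete}(a) and \ref{macro}(a), a.a.s.
\begin{equation}\label{kstar}
k^*=\bar k-(J(x)+o(1))\frac{2n}{a^3\log2},\qquad \log_2\Phi_k(G)=\Big(\frac{a^2}2+O(a)\Big)(k-k^*)+O(a^2).
\end{equation}

\begin{corollary}\label{first}
A.a.s., for all $k$, at most $n^2\Phi_k(G)$ proper $k$-partitions have an admissible big part, and for $k\le k^*+\mu$ every proper $k$-partition is typical. In the full setting, a.a.s.\ $\chi(G)\ge k^*-1$.
\end{corollary}

\begin{proof}
By (\ref{mono}), $\E[\one_A/\Phi_k]\le2^{-\|B\|}\E[\one_M/\Phi_k]$. The sum of the right side over all $A$ with admissible $M$ is at most $1$, so Markov's inequality gives the first claim. The second follows from (\ref{atyp}) and (\ref{kstar}). For the third, note that $\Phi_{k^*-2}(G)\le2^{-a^2/3}$.
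\end{proof}

\section{The distribution of colorings in random graphs}

The aim of this section is Lemma \ref{tool}. It provides a well spread distribution on almost proper colorings of $G$ with $k^*+a^2$ colors.

\subsection{Pairs of partitions}

Let $\eta>0$ be a sufficiently small constant. We call a pair $A,A'$ of tame $k$-partitions
\begin{itemize}
\item \emph{close} if all but at most $\eta k$ of the classes of $A$ belong to $A'$;
\item \emph{generic} if it has at most $\eta k$ overlaps and $|U\cap U'|\le(\sigma^2+\eta)n$;
\item \emph{aligned} if we are in the saturated case, all but at most $\eta k$ of the $(a-1)$-classes of $A$ belong to $A'$, and at most $\eta k$ overlaps have size at most $a-2$.
\end{itemize}

\begin{lemma}\label{types}
For every tame $A$, the sum of $2^{-|[A']\setminus[A]|}$ over the tame $A'$ for which the pair has none of these three types is $e^{-\Omega(n)}$.
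\end{lemma}

\begin{proof}
We have $\sum_{A'}2^{-\|A'\|}\le K_ke^{O(k)}=e^{o(n)}$, and there are $e^{o(n)}$ vectors $(r_s)$. Suppose the lemma fails. Then, along a subsequence, there are a tame $A$, a uniformly random $A'$ with a fixed tame profile, and a vector $(r_s)$, such that pairs of none of the three types contribute at least $e^{-o(n)}$ to $\E[2^{\langle A,A'\rangle}\one_{\mathcal E}]$.

We may assume that $r_{a-i}/k\to y_i$ for each $i$. Then $y_0=0$. A class contains at most one overlap of size greater than $a/2$, so $y$ satisfies the hypothesis of Lemma \ref{profile}(b).

Fix a large $\Gamma$ and take $i_0\ge\Gamma$ as in Lemma \ref{overlap}(a). Let $r'$ and $v'$ be the number and the total size of the overlaps of size at most $a-i_0$. Their factors in Lemma \ref{overlap}(b) have product at most $\Gamma^{-v'}O(a^2)^{r'}/r'!$. For $i<i_0$, the overlaps of size $a-i$ contribute $\exp(-y_iu_in+o(n))$, since $k\log n\sim\frac{\log2}2n$. Hence
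$$0\le\psi\Big(\sum_{i<i_0}y_i+\frac{v'}n+o(1)\Big)-\sum_{i<i_0}y_iu_i-\frac{v'}n\log\Gamma-\frac{r'}{6k}+o(1).$$
As $\psi\le1$, this forces $v'/n\le1/\log\Gamma+o(1)$. Letting $\Gamma\to\infty$, we get $\phi(y)\le0$. So $y$ is one of the three exceptional vectors of Lemma \ref{profile}(b), and $\phi(y)=0$. The same inequality now shows that the total number of overlaps is $(\sum y_i+o(1))k$.

If $y=x$, induction on $i$ shows that all but $o(k)$ classes of deficiency $i$ are common to $A$ and $A'$, so the pairs are close. If the case is saturated and $y=(x_1,0,\ldots)$, they are aligned. If $y=0$, there are $o(k)$ overlaps, $v=o(n)$, and the bound of Lemma \ref{overlap}(b) is $e^{o(n)}$. In the proof of that bound, once the preimages of the $v$ vertices are fixed, the rest of the permutation is uniform. So the requirement $|U\cap U'|>(\sigma^2+\eta)n$ gives a further factor $e^{-\Omega(n)}$, by the hypergeometric tail bound. Each case is a contradiction.
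\end{proof}

\begin{lemma}\label{close}
For every tame $A$, the sum of $2^{-|[A']\setminus[A]|}$ over the tame $A'$ close to $A$ is $e^{O(a^2)}$.
\end{lemma}

\begin{proof}
Suppose $A'$ is obtained by repartitioning the union $W$ of $w$ classes of $A$, none of which is retained, where $1\le w\le\eta k$. Call a new class \emph{near} if it shares more than $0.9a$ vertices with a class of $A$, its \emph{parent}. Call it \emph{far} otherwise. Distinct near classes have distinct parents. So if there are $f$ far classes, then $f$ of the replaced classes are not parents.

By tameness, all deficiencies are $O(a^{2/3})$. By Jensen's inequality, any $f$ classes of $A$, or of $A'$, have total deficiency at most
$$f(\log(C_0k/f))^{2/3}\le I:=0.002f\log(k/f),$$
where $I=0$ if $f=0$. Put $\xi=k/\sqrt w$. The total size of the near classes is at least that of their parents minus $I$. Therefore, at the cost of a factor $\xi^I$, we may give a near class $C'$ with parent $C$ the extra factor $\xi^{|C'|-|C|}$.

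A near class is obtained from a parent of deficiency $i$ by deleting $s$ vertices and adding $u$ vertices of $W$, where $i+s<0.1a$ and $(s,u)\ne(0,0)$. Both $a/\xi$ and $wa\xi2^{-a}$ are $O(a\sqrt w/k)\le n^{-1/2+o(1)}$. So the near classes with this parent contribute at most
$$\sum_{s,u}(a/\xi)^s(wa\xi)^u2^{-u(a-i-s)}=O(2^ia\sqrt w/k).$$
Since $\sum_{C\in A}2^{i(C)}=O(k)$, the choices of the parents and the near classes together contribute at most
$$O(a\sqrt w)^{w-f}/(w-f)!\le O(a/\sqrt w)^w\,w^f .$$
There are at most $k^f$ choices for the other replaced classes.

Given $W$, for any $z>0$ the far classes of size $b=a-i$ contribute at most
$$2^{-\binom b2}z^{-b}\Big(1+\sum_{1\le s\le0.9a}\binom as2^{\binom s2}z^s\Big)^w .$$
Take $z=(k/w)^{0.01}/k$. The $s$-th term of the sum is at most $az(az2^{s/2})^{s-1}$, and $az2^{s/2}=o(1)$. So the last factor is at most $e^{2azw}\le e^{2a}$. Since $k2^{-(b-1)/2}=O(2^{i/2})$, the whole expression is at most $e^{O(a)}2^{ia/2}(w/k)^{0.009a}$.

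Altogether, the contribution of given $w$ and $f$ is at most $O(a/\sqrt w)^w$ times
$$\exp\Big(a\big[O(f)+2I-0.009f\log(k/w)\big]\Big)\le\exp\Big(0.004\,af\log\frac{w^2}{kf}\Big)\le e^{0.004aw^2/k}.$$
Here we used that $k/w\ge1/\eta$ is large. Finally,
$$\sum_{1\le w\le\eta k}(w+1)\Big(\frac{O(a)\,e^{0.004aw/k}}{\sqrt w}\Big)^w=e^{O(a^2)},$$
because the base is $O(a/\sqrt w)$ for $w\le k/a$ and $o(1)$ for larger $w$.
\end{proof}

\subsection{A random partition}

We would like to sample partitions in proportion to their weights. In the saturated case this measure might concentrate on packings with nearly the same $(a-1)$-classes. To prevent this we forbid a few sets at random.

Let $R$ contain each $(a-1)$-subset of $[n]$ independently with probability $\delta=a^3/\bar k$, independently of $G$. Let $\Phi_k(G,R)$ be the part of $\Phi_k(G)$ coming from packings with no class in $R$. Let $\Phi^c_k(G)$ be the part coming from central packings. Define
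$$h(\varphi)=\frac{\one\{\varphi\le e^{a^4}\}}{\max(\varphi,e^{a^3})},\qquad h_M(G)=\E_R\big[\one\{M\cap R=\emptyset\}\,h(\Phi_k(G,R))\big],$$
and for admissible $M$ let $\nu_k(M)=F_k(M)\one_Mh_M(G)$. The function $h_M$, which also depends on $k$, is increasing in $G$. For $M_0\subseteq M$ we have $h_M\le h_{M_0}\le e^{-a^3}$. For every $G$,
\begin{equation}\label{mass}
\sum_M\nu_k(M)\le1,\qquad\sum_k\sum_M\nu_k(M)=O(a^2),
\end{equation}
where the second bound follows from Lemma \ref{complete}(a).

\begin{lemma}\label{thin}
(a) There is a constant $C_1$ such that, for each $k$, with probability $1-O(e^{-a^3})$ we have $\Phi^c_k(G)\le e^{C_1a^3}\Phi_k(G,R)$.

(b) In the full setting, $\E\sum\nu_k(M)\nu_k(M')\le e^{-\Omega(a^3)}$. Here the sum is over central $M,M'$ such that all but at most $\eta k$ of the $(a-1)$-classes of $M$ belong to $M'$.
\end{lemma}

\begin{proof}
(a) A fixed packing has more than $\eps_0\bar k/2$ classes in $R$ with probability at most $e^{-k}$. So, except with probability $2e^{-k}$, at least half of $\Phi_k^c(G)$ comes from packings with at most this many. Let $\Psi$ be their contribution. Write such a packing as $M=M_0\cup\{S_1,\ldots,S_s\}$, where the $S_j$ are its classes in $R$. Then $M_0$ is admissible.

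The value of $\Phi_k(G,R)$ when all $S_j$ are independent and in $R$ is at least its value when edges are placed inside every $S_j$. In the latter situation their membership in $R$ is irrelevant. With probability at least $1/2$ every $S_j$ spans an edge. Therefore
$$\E\frac{\one_M\one\{M\cap R=\{S_1,\ldots,S_s\}\}}{\Phi_k(G,R)}\le2\Big(\delta2^{-\binom{a-1}2}\Big)^s\,\E\frac{\one_{M_0}\one\{M_0\cap R=\emptyset\}}{\Phi_k(G,R)}.$$
Multiply by $F_k(M)$, sum over $S_s,\ldots,S_1$ using Lemma \ref{complete}(b), and then sum over $M_0$. We get $\E[\Psi/\Phi_k(G,R)]\le2\sum_sO(\delta k)^s/s!=e^{O(a^3)}$. Now apply Markov's inequality.

(b) Fix $G$ and $M$. Let $\mathcal B$ be the set of relevant $M'$, and let $j\ge x_1\bar k/2$ be the number of $(a-1)$-classes of $M$. Then $\nu_k(\mathcal B)$ is at most the expected proportion of $\Phi_k(G,R)$ that comes from $\mathcal B$. The event in (a) does not depend on $M$, so its failure contributes $O(e^{-a^3})$ in total. By Chernoff's inequality we may also assume that $|R\cap M|\ge\delta j/2$.

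If some $M'\in\mathcal B$ then avoids $R$, at least $\delta j/2$ of the at most $\eta k$ classes of size $a-1$ in $M\setminus M'$ lie in $R$. For small $\eta$ this has probability at most $(2e\eta k/j)^{\delta j/2}\le e^{-(C_1+1)a^3}$. So the expected surviving weight of $\mathcal B$ is at most $e^{-(C_1+1)a^3}\Phi_k^c(G)$, while $\Phi_k(G,R)\ge e^{-C_1a^3}\Phi_k^c(G)$.
\end{proof}

Given $G$, put $k=k^*(G)+a^2$ and choose $R$. Then choose a $k$-partition $A$ whose big part is admissible and avoids $R$, with probability proportional to its weight. The experiment \emph{succeeds} if $e^{a^3}\le\Phi_k(G,R)\le e^{a^4}$ and $A$ is tame. By (\ref{kstar}), a.a.s.\ $e^{a^4/3}\le\Phi_k(G)\le e^{a^4}$. Together with (\ref{atyp}) and Lemmas \ref{thin}(a) and \ref{complete}(c), this shows that the experiment a.a.s.\ succeeds.

Call $G$ \emph{good} if its success probability is at least $1/2$. Thus $G$ is a.a.s.\ good. For good $G$, let $\pi_G$ be the distribution of $A$ conditioned on success. Then
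\begin{equation}\label{dom}
\pi_G(A)\le2\cdot2^{-\|B\|}\,\one_M\,h_M(G).
\end{equation}

\subsection{Planting and resampling}

Let $\Omega$ be any set of good graphs of probability $1-o(1)$. Choose $G$ uniformly from $\Omega$ and $A$ from $\pi_G$, and put $H=G\setminus[B]$. Then $A$ is proper in $H$. Now let $(\tilde G,A')$ be an independent sample from the conditional distribution of $(G,A)$ given $(H,k)$. We call this \emph{resampling}. The partition $A'$ is also proper in $H$, and $(\tilde G,A')$ has the same distribution as $(G,A)$.

\begin{lemma}\label{resample}
With probability $1-e^{-\Omega(a^2)}$, the pair $A,A'$ is generic and its overlaps of size at most $a-2$ have $O(a^2)$ vertices in total. The same holds if $A'$ is instead a second independent sample from $\pi_G$.
\end{lemma}

\begin{proof}
Let $Q(H,k)$ be the probability of the value $(H,k)$. Values with $Q(H,k)<e^{-a^2}2^{-\binom n2}$ have total probability at most $ne^{-a^2}$, and we discard them. Let $P(A,A')$ be the remaining probability of a given pair. It suffices to treat each $k$ separately.

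Let $M_0\subseteq M$ and $M_0'\subseteq M'$ be such that $[M_0]\cup[M_0']$ is disjoint from $[B]\cup[B']$. Put $Y=([A]\cup[A'])\setminus([M_0]\cup[M_0'])$. We claim that
\begin{align}
P(A,A')&\le9e^{a^2}\,2^{-|Y|}\,\E\big[\one_{M_0}\one_{M_0'}h_{M_0}h_{M_0'}\big],\label{two}\\
P(A,A')&\le9e^{a^2-a^3}\,2^{-|[A']\setminus[A]|}\,2^{-\|B\|}\,\E[\one_Mh_M],\label{onesided}
\end{align}
where the expectations are over $G_{n,1/2}$.

By (\ref{dom}), the probability of $(H,A)$ is at most $3\cdot2^{-\binom n2}\E_Xh_M(H\cup X)$, where $X$ is a uniformly random subset of $[B]$. This can only increase if we replace $h_M$ by $h_{M_0}$ and let $X$ be a uniformly random subset of $Y$. The same holds for $(H,A')$. Multiply the two bounds and divide by $Q(H,k)$. By Harris's inequality, the product of the two expectations is at most $\E_X[h_{M_0}(H\cup X)h_{M_0'}(H\cup X)]$. Summing over all $H$ disjoint from $[A]\cup[A']$ gives (\ref{two}). For (\ref{onesided}), bound $h_{M'}$ by $e^{-a^3}$ and use $([A]\cup[A'])\setminus[M]$ in place of $Y$.

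For two independent samples from $\pi_G$, we have $P(A,A')\le5\cdot2^{-\|B\|-\|B'\|}\E[\one_M\one_{M'}h_Mh_{M'}]$. Both bounds then follow from (\ref{mono}). The rest of the proof uses only these two bounds.

By (\ref{onesided}), (\ref{mass}) and Lemmas \ref{types} and \ref{close}, the pairs that are neither generic nor aligned have total probability $e^{-\Omega(a^3)}$.

Put $b=a-2$ when treating generic pairs and $b=a-3$ when treating aligned ones. Call an overlap a \emph{cell} if at least one of the two classes containing it contains an overlap of size at most $b$. Thus the cells are the overlaps of size at most $b$ and, in the aligned case, those overlaps of size $a-2$ that share an $a$-class with an overlap of size $2$. There are at most $\eta k$ cells.

Let $M_0$ and $M_0'$ consist of the big classes containing no cell. These packings are central. Put $D=A\setminus M_0$ and $D'=A'\setminus M_0'$. Every overlap that is not a cell is between a class of $M_0$ and a class of $M_0'$. So (\ref{two}) applies, and
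$$|Y|=\|D\|+\|D'\|-\sum_{\text{cells }X}\binom{|X|}2 .$$

Fix $M_0,M_0'$ and the number $r_s$ of cells of each size $s$. Put $r=\sum r_s$ and $v=\sum sr_s$. The cells lie in $U_0\cap U_0'$, so there are at most $\prod\binom{|U_0\cap U_0'|}s^{r_s}/r_s!$ choices for them. Applying Lemma \ref{complete}(d) to both $D$ and $D'$ gives, for a constant $C$,
\begin{equation}\label{cells}
\sum_{D,D'}2^{-|Y|}\le O(n)\,F_k(M_0)F_k(M_0')\prod_s\frac{(C\gamma^s\omega_s)^{r_s}}{r_s!},\qquad \gamma=\frac{n\,|U_0\cap U_0'|}{(|U_0|-v)(|U_0'|-v)} .
\end{equation}
Here $|U_0\setminus U|$, $|U_0'\setminus U'|$ and $v$ are all $O(\eta n)$.

For generic pairs $\gamma\le1+O(\eta)$. Since $\omega_{a-2}=n^{-\theta+o(1)}$ and $\eta$ is small, Lemma \ref{overlap}(a) gives $\sum_{s\le a-2}(1+O(\eta))^s\omega_s=O(a^2)$. So the sum of the product in (\ref{cells}) over all $(r_s)$ with $v\ge C'a^2$ is at most $(1+\eta)^{-C'a^2}e^{O(a^2)}$. This is at most $e^{-3a^2}$ if $C'$ is large. Insert this in (\ref{two}) and sum over $M_0,M_0'$ using (\ref{mass}). Generic pairs with $v\ge C'a^2$ thus have probability $e^{-\Omega(a^2)}$.

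For aligned pairs $\gamma\le1/\sigma+O(\eta)$, so $\gamma^s\le n^{0.99}$ for all $s\le a$ by Lemma \ref{profile}(a). The terms $C\gamma^s\omega_s$ with $s\le a-3$ therefore sum to $O(a^2)$. One of the two hosts of a cell of size $a-2$ also hosts a cell of size $2$. In the proof of Lemma \ref{complete}(d), choose the hosts of the smaller cells first. There are then at most $2rk$ choices for the pair of hosts of a cell of size $a-2$. So in (\ref{cells}) the term $C\gamma^{a-2}\omega_{a-2}$ may be multiplied by $O(r/k)$, which makes it $o(r)$. The sum of the product over all $(r_s)$ is then at most
$$\sum_r\frac{(O(a^2)+o(r))^r}{r!}=e^{O(a^2)}.$$
All common $(a-1)$-classes of $A$ and $A'$ lie in $M_0\cap M_0'$. By (\ref{two}) and Lemma \ref{thin}(b), aligned pairs have probability $e^{O(a^2)-\Omega(a^3)}$.
\end{proof}

Every edge of $G$ inside a class of $A'$ lies in $[B]$, and hence in an overlap of size at most $a-3$. Give each vertex of these overlaps its own color. With Corollary \ref{first}, this proves the following.

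\begin{corollary}\label{chi}
In the full setting, a.a.s.\ $\ k^*-1\le\chi(G)\le k^*+O(a^2)$.
\end{corollary}

\subsection{A well spread family of colorings}

\begin{lemma}\label{flat}
In the full setting, for every $\eps>0$, a.a.s.\ $\pi_G(S\in A)\le n^\eps/\mu$ for all sets $S$ of size $a-1$.
\end{lemma}

\begin{proof}
Fix a large integer $\ell$, and choose $\eta$ with $2\ell\sqrt\eta\le\sigma^\ell$. By Lemma \ref{resample}, $G$ is a.a.s.\ such that two independent samples from $\pi_G$ are generic with probability $1-e^{-\Omega(a^2)}$.

Fix such a $G$ and any set $W$ of vertices. Let $q$ be the $\pi_G$-probability that $|U\cap W|\ge\sigma|W|+2\sqrt\eta\,n$. Take two independent samples conditioned on this event. Let $f,f'\in\mathbb R^n$ be the indicator vectors of $U,U'$ with $\sigma$ subtracted from every coordinate. By the Cauchy--Schwarz inequality, $\E[f\cdot f']=|\E f|^2\ge4\eta n$. Also $f\cdot f'=|U\cap U'|-\sigma^2n+o(n)$. So the two conditioned samples fail to be generic with probability at least $2\eta$, and $2\eta q^2\le e^{-\Omega(a^2)}$. Applying this repeatedly, we see that $\ell$ independent samples satisfy
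\begin{equation}\label{multi}
|U_1\cap\dots\cap U_\ell|\le2\sigma^\ell n
\end{equation}
with probability $1-e^{-\Omega(a^2)}$.

Let $Z(G)$ be the sum, over all $(a-1)$-sets $S$, of the probability that (\ref{multi}) holds and $S$ is a class of all $\ell$ samples. Put $Z=0$ if $G$ is not good. Then a.a.s.\ $\sum_S\pi_G(S\in A)^\ell\le Z+o(1)$.

Write $M_j=M_j^-\cup\{S\}$. By (\ref{dom}) and Lemma \ref{complete}(b), the probability of $M_j$ is at most $\lambda\,\one_{\{S\}}\nu_k(M_j^-)$, where $\lambda=n^{o(1)}/(\mu\sigma^a)$. Given $M_1^-,\ldots,M_\ell^-$, the set $S$ must lie among the at most $3\sigma^\ell n$ vertices that none of them covers. By (\ref{mono}), the indicator $\one_{\{S\}}$ contributes a factor $2^{-\binom{a-1}2}$ to the expectation. Summing over $k$ and the $M_j^-$ with (\ref{mass}), we obtain
$$\E Z\le n\,\lambda^\ell\mu_1(3\sigma^\ell)^{a-1}\le n^8\mu^{-\ell}.$$
So a.a.s.\ $\max_S\pi_G(S\in A)^\ell\le n^9\mu^{-\ell}+ne^{-\Omega(a^2)}$, where the last term accounts for the failure of (\ref{multi}). Take $\ell>10/\eps$.
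\end{proof}

For a partition $A$, let $A^\circ$ be the set of pairs inside its classes of size at most $a-2$.

\begin{lemma}\label{tool}
In the full setting, fix $0<\eps<\theta$ and let $L=\mu n^{-\eps}$. A.a.s.\ there is a probability distribution on $(k^*+a^2)$-partitions $A$ such that
\begin{itemize}
\item[(a)] $\sum_e\Pr[e\in A^\circ]^2\le a^4$, where the sum is over all pairs of vertices;
\item[(b)] $\E|A^\circ\cap G|\le La^4$;
\item[(c)] $\Pr[S\in A]\le a^3/L$ for every set $S$ of size $a-1$;
\item[(d)] $A$ has at most $2\mu$ classes of size $a$, and the expected number of its $(a-1)$-classes that are not independent in $G$ is at most $\mu a^7$.
\end{itemize}
In the restricted setting, a.a.s.\ there is a distribution satisfying (a) and (b) with $L=1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of good graphs; in the full setting keep only those satisfying Lemma \ref{flat}. Choose $G_1$ uniformly from $\Omega$. For $j=1,\ldots,L$, sample $A_j$ from $\pi_{G_j}$, put $H_j=G_j\setminus[B_j]$, and resample to get $(G_{j+1},A_j')$. The value of $k$ never changes. The sequence
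$$G_1,\ (G_1,A_1),\ (H_1,k),\ (G_2,A_1'),\ G_2,\ (G_2,A_2),\ (H_2,k),\ \ldots$$
is a Markov chain, and all pairs $(G_j,A_j)$ and $(G_{j+1},A_j')$ have the same distribution.

Our distribution is that of $A_j'$, for a uniformly random $j\le L$, conditioned on $G_1=G$. We bound the average over $G_1$ of each quantity in the lemma. Markov's inequality then finishes the proof.

(a) Let $f_e(H,k)=\Pr[e\in A^\circ\mid H,k]$. By Lemma \ref{resample},
$$\sum_e\E f_e(H_j,k)^2=\E|A_j^\circ\cap A_j'^{\,\circ}|=O(a^3).$$
Since $\Pr[e\in A_j'^{\,\circ}\mid G_1]=\E[f_e(H_j,k)\mid G_1]$, Jensen's inequality gives (a).

(b) We have $G_i\subseteq H_i\cup[B_i]$ and $H_i\subseteq G_{i+1}$, and $A_j'$ is proper in $H_j$. So every edge of $G_1$ inside a class of $A_j'$ lies in $[B_i]\subseteq A_i^\circ$ for some $i\le j$. In the chain, $A_i$ comes before $H_i$ and $A_j'$ comes after $H_j$. By the Markov property and the Cauchy--Schwarz inequality,
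$$\E|A_i^\circ\cap A_j'^{\,\circ}|=\sum_e\E\big[f_e(H_i,k)f_e(H_j,k)\big]=O(a^3).$$
Summing over $i$ gives $O(La^3)$.

(c) Read the chain backwards. Given $G_{j+1}$ and everything after it, $A_j'$ has distribution $\pi_{G_{j+1}}$. So it contains a given $(a-1)$-set with conditional probability at most $1/L$. The probability that some $(a-1)$-set belongs to $a^2$ of the partitions $A_j'$ is therefore at most $n^a/(a^2)!\le n^{-a}$. Thus the expected maximum multiplicity is $O(a^2)$, which gives (c).

(d) The bound on $a$-classes is part of tameness. Call an $(a-1)$-set \emph{new at step $i$} if it is independent in $H_i$ but not in $G_i$. An $(a-1)$-class of $A_j'$ that is not independent in $G_1$ is new at some step $i\le j$.

If $S$ is new at a step using the partition $A$, then $S$ shares a pair with $[B]$. So it has at least one overlap with $A$, and all its overlaps have size at most $a-3$. By Lemma \ref{overlap}, the sum of $2^{-|[\{S\}]\setminus[A]|}$ over all $S$ sharing a pair with $[B]$ is $O(\mu_1a^3/n)=O(\mu a^2)$. By (\ref{dom}), (\ref{mono}) and (\ref{mass}), the expected number of new sets in one step is at most
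$$O(\mu a^2)\sum_k\sum_M\E\nu_k(M)=O(\mu a^4).$$
Except with probability $n^{-a}$, each new set is used at most $a^2$ times. Averaging over $j$ gives the bound $O(\mu a^6)$.
\end{proof}

\section{Resilience of the chromatic number}

We now prove the theorems. We work in the full setting except in the last paragraph. To show that $m(t)\le m$, it suffices to find $m$ sets of size at least two such that every proper $(\chi(G)+t-1)$-partition has one of them as a class. We then add one edge inside each set.

\medskip\noindent{\bf Proof of Theorem \ref{main1}.}
Fix $k$ and $1\le m\le\mu/2$. Let $N$ count the pairs $(T,A)$, where $T$ is a family of $m$ isolated independent $a$-sets and $A$ is a typical proper $k$-partition with no class in $T$. Put $N=0$ if $G$ has more than $2\mu$ independent $a$-sets.

For such a pair, let $M_0$ consist of the big classes of $A$ that are disjoint from all members of $T$, and let $D=A\setminus M_0$. At most $am=o(k)$ big classes have been removed, so $M_0$ and $M_0\cup T$ are admissible. Since the members of $T$ are isolated, $D$ has no class of size $a$. By (\ref{mono}),
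\begin{equation}\label{avoid}
\E\frac N{\Phi_k}\le\sum_{M_0,T}\E\Big[\frac{\one_{M_0\cup T}}{\Phi_k}\Big]\sum_D2^{-\|D\|+\langle D,T\rangle}.
\end{equation}

Apply Lemma \ref{complete}(d) to $M_0$, with $\mathcal X$ the family of all nonempty intersections of classes of $D$ with members of $T$. Here $n'-am\sim\sigma n$, $k'\sim\sigma k$, and $p=1+p_1+p_2$ satisfies
$$p\sigma=1+\tilde x_1-x_1+o(1)\ge1-o(1).$$
The inner sum in (\ref{avoid}) is at most $O(\sqrt n)F_k(M_0)\Lambda^m$, where
$$\Lambda=\sum\ \prod_X\frac{p\,k'(a)_{|X|}2^{\binom{|X|}2}}{(n'-am)^{|X|}}$$
and the sum runs over the partitions of an $a$-set into at least two parts $X$. A singleton contributes the factor $p+o(1)$. For $2\le s\le a-1$, the factors of all possible parts of size $s$ sum to
$$n^{o(1)}\sigma^{-s}\omega_s/k\le n^{o(1)}p^s\omega_s/k.$$
Since $\sum_{s=2}^{a-1}\omega_s/k=n^{-\theta+o(1)}$, we get $\Lambda\le n^{o(1)}p^a$.

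On the other hand, Lemma \ref{complete}(b) gives
$$F_k(M_0\cup T)=F_k(M_0)\big(n^{1-\theta+o(1)}\sigma^{-a}\big)^m .$$
Outside the saturated case $(p\sigma)^a=n^{o(1)}$. In the saturated case $(p\sigma)^a\le n^{0.23}$ and $1-\theta>0.69$, by Lemma \ref{profile}(a). So in both cases the inner sum in (\ref{avoid}) is at most $O(\sqrt n)\,n^{-bm}F_k(M_0\cup T)$ for some constant $b>0$. Each admissible packing arises as $M_0\cup T$ in at most $\binom{2\mu}m$ ways. Hence $\E[N/\Phi_k]\le O(\sqrt n)\binom{2\mu}mn^{-bm}$, and a.a.s.
$$N\le n^3\binom{2\mu}mn^{-bm}\,\Phi_k(G)\qquad\text{for all $k$ and $m$.}$$

Now let $k=\chi(G)+t-1$ with $t\le c\mu/\log n$. By Corollaries \ref{first} and \ref{chi} and by (\ref{kstar}), all proper $k$-partitions are typical and $\Phi_k(G)\le\exp(O(a^2t+a^4))$. There are at least $\binom{\mu/2}m$ choices for $T$. So some $T$ is avoided by at most $n^3(4e)^mn^{-bm}\Phi_k(G)$ proper $k$-partitions. This is less than $1$ for $m=C(t\log n+\log^3n)$ with $C$ large, and this $m$ is at most $\mu/2$ if $c$ is small. The upper bound follows.

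For the lower bound, let $E$ be a set of $m$ edges that raises the chromatic number by $t\ge n^\eps$. Then $m\ge t$. Let $W$ be the set of ends of these edges. A.a.s.\ every set of $s\ge\log^2n$ vertices spans at most $0.3s^2$ edges of $G$. So every set of $s\ge m^{2/3}$ vertices spans at most $s^2/3$ edges of $G\cup E$, and contains a vertex with at least $s/4$ non-neighbors in the set. Choosing such vertices greedily, we find an independent set of $G\cup E$ of size $\Omega(\log m)$ inside any $m^{3/4}$ vertices. Hence $W$ can be colored with $O(m/\log m)$ new colors. Thus $t=O(m/\log m)$, and $m=\Omega(t\log n)$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{main2}.}
We may assume that $\eps<\theta$. By (\ref{tau}), (\ref{kstar}) and Corollary \ref{chi}, a.a.s.
\begin{equation}\label{jump}
\chi(G)+t^*=\bar k-(J_2+o(1))\frac{2n}{a^3\log2}.
\end{equation}

We start with the upper bound in (i). Let $k=\chi(G)+t-1$, where $a^2\le t\le(1-\eps)t^*$. There are at most $e^{O(a^2t)}$ proper $k$-partitions. Indeed, if $t\le c'n/a^3$ for a small constant $c'$, then all of them have an admissible big part by Lemma \ref{macro}(b), and Corollary \ref{first} applies. For larger $t$ the bound follows from Lemma \ref{macro}(a).

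By (\ref{jump}), $K_ke^{J_2k}\le e^{-\Omega(k)}$. So by Lemma \ref{macro}(c), every proper $k$-partition has at least $\beta k$ classes of size $a-1$, for some $\beta=\beta(\theta,\eps)>0$. There are at most $2\mu_1=O(\mu k)$ independent $(a-1)$-sets. Given any family of proper $k$-partitions, one of these sets is therefore a class of an $\Omega(\beta/\mu)$ fraction of the family. Choosing sets greedily destroys all proper $k$-partitions in $O(\mu a^2t/\beta)$ steps.

The constant can be made independent of $\eps$. For $t\le t^*/2$ use the value of $\beta$ for $\eps=1/2$. For larger $t$ use all independent $(a-1)$-sets, of which there are $O(\mu k)=O(\mu a^2t)$.

Next we prove the lower bound in (i). Let $Y_e$ be the number of independent $(a-1)$-sets containing the pair $e$. The estimate after Lemma \ref{overlap} gives $\E\sum_eY_e(Y_e-1)=O(\mu^2a^4)$, so a.a.s.\ this sum is at most $\mu^2a^6$. By the Cauchy--Schwarz inequality, every set $E$ of $m$ pairs then satisfies
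$$\sum_{e\in E}Y_e\le m+\mu a^3\sqrt m .$$

Take a random partition $A$ from Lemma \ref{tool}, with $L=\mu n^{-\eps/3}$. By part (a) of that lemma, $\E|A^\circ\cap E|\le a^2\sqrt m$. Give a new color to every vertex of an $a$-class, to every vertex of an $(a-1)$-class that is not independent in $G\cup E$, and to one end of every edge of $G\cup E$ in $A^\circ$. The result is a proper coloring of $G\cup E$. Taking expectations, we obtain for all $E$ simultaneously
$$\chi(G\cup E)\le k^*+a^2+2\mu a+\mu a^8+\frac{a^4}L\big(m+\mu a^3\sqrt m\big)+La^4+a^2\sqrt m .$$
Suppose that $t\ge\mu\log^9n$ and $m\le n^{-\eps}t\mu$. Then $\sqrt m\le n^{-\eps/2}t$, and every term after $k^*$ is $o(t)$. Since $k^*\le\chi(G)+1$, we get $\chi(G\cup E)<\chi(G)+t$.

Finally, for (ii) we use the restricted setting. By (\ref{kstar}) and (\ref{jump}), its threshold is $k^*=\chi(G)+(1+o(1))t^*$. In this setting $A^\circ=[A]$. So Lemma \ref{tool} gives, for every set $E$ of $m$ edges,
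$$\chi(G\cup E)\le k^*+a^2+a^4+a^2\sqrt m .$$
If $m\le n^2/\log^{11}n$, the right side is $\chi(G)+(1+o(1))t^*$. \qed

\section{Concluding remarks and open problems}

Theorem \ref{main1} shows that $O(\log^3n)$ edges suffice to increase the chromatic number by one. The proof suggests that the truth is smaller. One color is worth a factor $e^{\Theta(\log^2n)}$ in the number of colorings, and each destroyed $a$-set costs a power of $n$. We conjecture that $m(1)$ has order $\log n$ in probability. We also expect that the upper bound $t\mu\log^2n$ in Theorem \ref{main2}(i) is the correct order, and that $m(t)=\Theta(tn)$ for $(1+\eps)t^*\le t\le n/\log^2n$.

Our results do not cover sequences on which $\log\mu/\log n$ tends to $0$ or $1$. Letting $\theta$ tend to either end in the theorems suggests that there $m(t)=t\,n^{o(1)}$ for all $t\le n^{1-\eps}$.

We have treated only the edge probability $1/2$. Its value matters mainly in Lemma \ref{profile}, and for larger constant probabilities the optimal profile changes its nature (see \cite{H1}). It would be interesting to determine the cost of a small increase for other probabilities, and also in the local version, where the added graph is measured by its maximum degree.

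\end{document}
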